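\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vac}{\lvert0\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\Res}{Res}

\title{Instanton Counting for Virasoro Irregular Conformal Blocks of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the expansions of Virasoro irregular conformal blocks at the irregular singular point by instanton counting, in every integer and half-integer rank and for general central charge. The blocks include those of the Argyres--Douglas theories $(A_1,A_N)$ and $(A_1,D_N)$. We show that, after an explicit algebraic change of variables, each order of the large-mass expansion of the instanton numbers of a linear $SU(2)$ quiver terminates: it gives a polynomial in the positions of the punctures. The leading coefficients of these polynomials determine the irregular blocks. Every coefficient of an irregular block is thus expressed through finitely many equivariant integrals on Hilbert schemes of points on $\mathbb C^2$, or equivalently through finitely many Young diagrams with Nekrasov weights. For the rank $5/2$ block, associated with Painlev\'e~I, the $n$th coefficient of the free energy is an explicit linear combination of the first $2n+2$ instanton contributions of the $SU(2)$ theory with one flavor. It also governs their asymptotics at large instanton number. The proof inverts the Miura transformation and characterizes regular and irregular blocks by the same period conditions on a family of nodal curves.
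\end{abstract}

\section{Introduction}

Regular Virasoro conformal blocks can be computed by counting instantons. By the AGT correspondence \cite{AGT,AFLT,Negut}, their coefficients are equivariant integrals, and localization turns these integrals into Nekrasov's sums over Young diagrams \cite{Nekrasov}. No such description has been available in general for the expansions of irregular blocks at an irregular singular point. These expansions are expected to be the partition functions of Argyres--Douglas theories \cite{GT}, which have no Lagrangian. The absence of Nekrasov-type formulas is emphasized by Bonelli, Shchechkin, and Tanzini \cite[Section~1]{BST}. Iorgov, Iwaki, Lisovyy, and Zhuravlov ask for a geometric definition of these partition functions by instanton counting \cite[Section~1]{IILZ}. In this paper we obtain an instanton formula in every integer and half-integer rank.

The blocks are built from the irregular vectors of \cite{Gaiotto,GT,PP,HNNT}, whose existence in all ranks was proved by Nagoya \cite{NagoyaVectors}, and from his irregular vertex operators \cite{Nagoya2015}. Nagoya recently found a Jack polynomial formula and a Hilbert scheme realization for the rank-one block of type $(0,0,1)$ \cite{NagoyaHilb}. That work is our starting point. Its method, like the matrix models of \cite{NR}, uses screening integrals, which are not directly available in half-integer rank. Cheng, Haghighat, and Senghaas \cite{CHS} treat the three theories $H_2,H_1,H_0$ with one-dimensional Coulomb branch. They identify the corresponding blocks with matrix integrals or their critical limits, and with solutions of the holomorphic anomaly equation. They do not use instanton counting.

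The simplest new case is the rank $5/2$ block of Poghosyan and Poghossian \cite{PP}, which belongs to $H_0$ and Painlev\'e~I. Up to an elementary factor it is $\exp\sum_{n\ge1}F_nt^{-n}$, where $F_n$ is a polynomial in a Coulomb parameter $\nu$ and in the central charge. Let $Z^{(1)}(P,M;q)$ be the $SU(2)$ Nekrasov sum with one flavor of mass $M$, written out in \eqref{eq:Nf1}. Theorem~\ref{thm:H0} states that
\begin{equation}
 F_n=\frac{4}{15n}\,[\zeta^{2n+2}\hbar^n]\;q\frac{\partial}{\partial q}\log Z^{(1)}(M+\nu,M;q),
 \qquad
 M=\frac{2+3\zeta}{2\hbar\sqrt{1+\zeta}},\quad
 q=\frac{2\zeta\sqrt{1+\zeta}}{\hbar^3}.
 \label{eq:intro-H0}
\end{equation}
Brackets denote extraction of a coefficient, and the substitution is made after differentiating. Only pairs of diagrams with at most $2n+2$ boxes contribute. Corollary~\ref{cor:asymptotics} also recovers $F_n$ from the growth of the instanton contributions. The block is identified with the holomorphic anomaly partition function in \cite{CHS}, so these formulas give an instanton definition of the $H_0$ free energy that agrees with the one in \cite{IILZ}.

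In general, a block is specified by an integer $g\ge1$ and a set $I\subseteq\{0,\ldots,g\}$. It has regular points $z_i$, $i\in I$, and a point of rank $r+\frac12$ or $r$ at infinity, where $r=g+1-|I|$. It is determined by the expectation value of the stress tensor, which we write as
\begin{equation}
 \varphi(x)=\frac{y^2}{\hbar^2}-\frac{Q^2}{4}\Bigl(\frac{D'}{D}\Bigr)^2+\frac{h(x)}{\hbar D},
 \qquad y=\frac{H(x)\sqrt{B(x)}}{D(x)}.
 \label{eq:phi}
\end{equation}
Here $c=1-6Q^2$, $D=\prod_{i\in I}(x-z_i)$, $H=\prod_{j=1}^g(x-x_j)$, and $B=B_0+B_1x$. Integer rank is the case $B_1=0$. The function $y$ records the parameters of the singular points, and the polynomial $h=\sum_{n\ge0}\hbar^nh_n$ of degree less than $g$ is the unknown.

For $I=\{0,\ldots,g\}$ the block is the Nekrasov function $Z_{\rm inst}$ of a linear quiver with $g$ gauge groups. Let $\mathsf k_j=q_j\partial_{q_j}\log Z_{\rm inst}$ be its mean instanton numbers, with $\mathsf k_0=0$. Express the masses as residues of $y/\hbar$, and vary the poles $z_i$ while keeping $H$ and $B$ fixed. Our main result, Theorem~\ref{thm:main}, states that for \emph{every} $I$ and $n\ge2$,
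\begin{equation}
 h_n(x)=\Bigl[\prod_{i\notin I}(-z_i)^n\Bigr]\,[\hbar^{n-1}]
 \sum_{j=1}^g(\mathsf k_j-\mathsf k_{j-1})\prod_{i\ne0,j}(x-z_i).
 \label{eq:intro-main}
\end{equation}
The expression from which the $z_i$ are extracted is a polynomial of degree at most $n$ in each of them. The theorem also covers $n=0,1$, where elementary terms are added.

The idea that Argyres--Douglas theories are limits of Lagrangian theories goes back to \cite{APSW}, and collision limits of blocks are studied in \cite{GT,NN}. The Argyres--Douglas point, however, lies on the boundary of the domain of the instanton expansion, and the limit cannot be taken term by term. Polynomiality replaces the limit by a finite calculation. At the lowest orders in the equivariant parameters, the one-flavor theory with a massless quark was uniformized by G\"ottsche, Nakajima, and Yoshioka \cite{GNY}. Our two descriptions of $F_n$ are analogous to the two ways of obtaining intersection numbers from Hurwitz numbers, by finite inversion \cite{KL} and by asymptotics \cite{OP}.

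For the proof we solve $T={:}J^2{:}+QJ'$ for the free field $J$ as a series in $\hbar$. Prescribing the residues of $\langle J\rangle$ at the nodes $x_j$ determines $h$ recursively, as an algebraic function of $(H,B,D)$. This is close in spirit to the loop equations of \cite{CEM,BE}, and to the Bohr--Sommerfeld conditions for classical blocks \cite{LN}. The main step is to show that every block satisfies these conditions. Regular and irregular blocks are then values of one algebraic function, and the Nekrasov formula shows that this function has no poles in $D$.

All series in this paper are formal. Formula \eqref{eq:intro-main} involves a logarithm and an extraction of coefficients; we do not construct a single moduli space whose integrals are the coefficients of the block. We also do not treat the ramified vertex operators of \cite{Nagoya2018}.

The paper is organized as follows. Section~\ref{sec:blocks} defines the blocks and derives their Ward identities. Section~\ref{sec:periods} constructs the algebraic function and identifies it with the blocks. Section~\ref{sec:hilbert} proves the instanton formula, and Section~\ref{sec:H0} makes it explicit in rank $5/2$.

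\section{Virasoro irregular conformal blocks}
\label{sec:blocks}

\subsection{Irregular vectors and vertex operators}

Put $\eps_1\eps_2=-1$, $Q=\eps_1+\eps_2$, and $c=1-12(Q^2/2)=1-6Q^2$. We use the free field realization
\[
 T(x)=\sum_nL_nx^{-n-2}={:}J(x)^2{:}+QJ'(x),\qquad
 J(x)=\sum_na_nx^{-n-1},\qquad [a_m,a_n]=\tfrac m2\delta_{m+n,0}.
\]
For $v=\sum v_nx^{n+1}$, write $L(v)=\sum v_nL_n$. Since the irregular point is at infinity, we work with right modules. They correspond to the left modules of the references under $L_n\mapsto L_{-n}$.

For $r\ge0$ and $\gamma=(\gamma_1,\ldots,\gamma_r)$ with $\gamma_r\ne0$, let $\V^{[r]}(P;\gamma)$ be the Fock module generated by
\begin{equation}
 \bra{P;\gamma}=\bra\alpha\exp\Bigl(\sum_{k=1}^r\frac{2\gamma_k}{k}a_k\Bigr),
 \qquad \alpha=P+\frac{(1-r)Q}{2}.
 \label{eq:generator}
\end{equation}
Here $\bra\alpha$ is the Fock vacuum on which $a_0=\alpha$. The vectors $\bra{P;\gamma}a_\lambda$, indexed by partitions, form a basis, and we give them degree $|\lambda|$. The operator $\hat a_{-k}=a_{-k}-\gamma_k$, with $\gamma_k=0$ for $k>r$, lowers the degree by $k$. Set
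\[
 J_{\rm cl}=\frac\alpha x+\sum_{k=1}^r\gamma_kx^{k-1},\qquad
 J_{\rm cl}^2+QJ_{\rm cl}'=\sum_n\Lambda_nx^{n-2}.
\]
Then $\bra{P;\gamma}L_{-n}=\Lambda_n\bra{P;\gamma}$ for $n\ge r$, and $\Lambda_n=\sum_{k+l=n}\gamma_k\gamma_l$ for $n>r$. For $r\ge1$, the module is isomorphic to the irregular Verma module induced from these eigenvalues \cite[Section~3.1]{NagoyaHilb}. For $r=0$ we take $P$ generic, and obtain the irreducible Verma module of weight $P^2-Q^2/4$.

\begin{lemma}
\label{lem:rigid}
A vector of $\V^{[r]}(P;\gamma)$ annihilated by $L_{-n}-\Lambda_n$ for all $n>r$ is a multiple of the generator.
\end{lemma}

\begin{proof}
For $r=0$ this is irreducibility. For $r\ge1$, the operator $L_{-n}-\Lambda_n$ is $2\gamma_r\hat a_{r-n}$ plus terms that lower the degree by more than $n-r$. The top-degree component of the vector is therefore killed by every $\hat a_{-k}$, and so has degree zero.
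\end{proof}

We use the following existence results, with scalar prefactors removed. Parts (i) and (iii) are in \cite[Sections~2--4]{NagoyaVectors}; when the module is a Verma module they give Gaiotto's vectors \cite{Gaiotto}. Part (ii) is \cite[Theorem~2.12]{Nagoya2015}, and is classical for $r=0$.

\begin{theorem}
\label{thm:existence}
Let $P,P'$ be generic.
\begin{enumerate}
\item[(i)] For $r\ge1$ there is a Virasoro homomorphism
\[
 \V^{[r]}(P;\gamma)\to\V^{[r-1]}(P';\gamma_1,\ldots,\gamma_{r-1})((\gamma_r))
\]
that sends the generator to the generator plus $O(\gamma_r)$.
\item[(ii)] For each $\Delta$ there is a map $V(z):\V^{[r]}(P;\gamma)\to\V^{[r]}(P';\gamma)((z^{-1}))$ that sends the generator to the generator plus $O(z^{-1})$. After multiplication by a power of $z$ and the exponential of a polynomial in $z$, it satisfies $[L_n,V(z)]=z^n(z\partial_z+(n+1)\Delta)V(z)$.
\item[(iii)] There is a vector $\bra\Omega\in\V^{[r]}(P;\gamma)[[\Lambda_{2r+1}]]$, with constant term the generator, such that $\bra\Omega L_{-n}=\Lambda_n\bra\Omega$ for $n>r$. Here $\Lambda_{r+1},\ldots,\Lambda_{2r}$ are unchanged, $\Lambda_{2r+1}$ is a new variable, and $\Lambda_n=0$ for $n>2r+1$.
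\end{enumerate}
\end{theorem}

The vector in (iii) is the irregular vector of rank $r+\frac12$.

\subsection{The blocks and their spectral curves}

Fix $g\ge1$ and $I\subseteq\{0,\ldots,g\}$. Let $r_j$ be the number of elements of $\{0,\ldots,j\}\setminus I$, and put $r=r_g$. The parameters are $\hbar,s,c_1,\ldots,c_r,\nu_1,\ldots,\nu_g$, together with $m_i,z_i$ for $i\in I$. Put
\begin{equation}
 M_i=\frac{m_i}\hbar,\qquad \Delta_i=M_i^2-\frac{Q^2}4,\qquad
 p_j=\sum_{i\in I,\,i\le j}m_i,\qquad P_j=\frac{p_j}\hbar+\nu_1+\cdots+\nu_j,
 \label{eq:parameters}
\end{equation}
and $\V_j=\V^{[r_j]}(P_j;c_1/\hbar,\ldots,c_{r_j}/\hbar)$. The parameter $\hbar$ only introduces a grading, so it involves no loss of generality.

For $2\le j\le g$, define $E_j:\V_j\to\V_{j-1}((s_j))$ as follows. If $j\notin I$, it is the map of Theorem~\ref{thm:existence}(i), and $s_j=c_{r_j}$. If $j\in I$, it is $V(z_j)$ with weight $\Delta_j$, and $s_j=z_j^{-1}$.

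Let $E_1$ be the pairing of $\V_1$ with the vacuum and the $2-r_1$ primary fields at $z_i$, $i\in I\cap\{0,1\}$. We normalize it to take the value one on the generator. By the PBW theorem it is the unique such functional with $L(v)E_1=\sum_i\Delta_iv'(z_i)E_1$ for all polynomials $v$ vanishing at these points. Finally, let $\bra\Omega\in\V_g[[s]]$ be the vector of Theorem~\ref{thm:existence}(iii) with $\Lambda_{2r+1}=s/\hbar^2$, and put $s_{g+1}=s$.

\begin{definition}
The series $Z=\bra\Omega E_g\cdots E_1$ is the \emph{unnormalized block of type $I$}. For $u$ in the Virasoro vacuum module, let $\omega(u;x)$ be the result of inserting the field $u(x)$ in $Z$ and dividing by $Z$. Put $\varphi(x)=\omega(L_{-2}\vac;x)$.
\end{definition}

Setting $s=0$ replaces $\bra\Omega$ by the generator and gives the block of integer rank $r$. The principal cases are listed below.
\[
\begin{array}{c|c|c}
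 I&s\ne0&s=0\\\hline
 \varnothing&(A_1,A_{2g}),\ \text{rank }g+\frac32&(A_1,A_{2g-1}),\ \text{rank }g+1\\
 \{1\}&(A_1,D_{2g+1}),\ \text{rank }g+\frac12&(A_1,D_{2g}),\ \text{rank }g\\
 \{0,\ldots,g\}&\text{linear quiver, rank }\frac12&\text{regular block}
\end{array}
\]
For $g=2$ and $s=0$, the sets $I=\{1,2\}$ and $I=\{2\}$ give the blocks of types $(0,0,1)$ and $(0,2)$ of \cite{Nagoya2015,NagoyaHilb}.

Let $K$ be the field generated over $\mathbb C$ by $\eps_1$, the $\nu_j$, the $m_i$, the $z_i$ with $i\le1$, and the $c_k$ with $k\le r_1$. Then $Z$ belongs to
\[
 \F=K((\hbar))((s_2))\cdots((s_{g+1})).
\]
Omitting $((\hbar))$ gives a subfield $\F_0$. For $1\le j\le g$, let $\F^{(j)}$ be obtained from $\F$ by inserting $((x^{-1}))$ immediately before $((s_{j+1}))$. We call $s_{j+1},\ldots,s_{g+1}$ the \emph{outer} variables of $\F^{(j)}$.

These fields carry the lexicographic valuation $\val$, trivial on $K$. A monomial has positive valuation when the last variable that occurs in it has a positive exponent. The support of any element is well ordered. We write $\oint_j:\F^{(j)}\to\F$ for the coefficient of $x^{-1}$.

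By the commutation relations, $\omega(u;x)$ is a rational function of $x$ whose finite poles are at the $z_i$. Its expansion in $\F^{(j)}$ is
\begin{equation}
 Z^{-1}\bra{X_j}\,u(x)\,E_j\cdots E_1,\qquad \bra{X_j}=\bra\Omega E_g\cdots E_{j+1}.
 \label{eq:annulus}
\end{equation}
Here $\bra{X_j}$ is a series in the outer variables with coefficients in $\V_j$, and its leading term is the generator.

\begin{lemma}
\label{lem:curve}
Put $D=\prod_{i\in I}(x-z_i)$ and
\[
 y_0=\sum_{k=1}^rc_kx^{k-1}+\sum_{i\in I}\frac{m_i}{x-z_i}.
\]
There are a unique monic polynomial $H$ of degree $g$ and a unique scalar $b$, both power series in $s$, with the following properties. For $B=b^2+sx$ and $\sqrt B=b+O(s)$, the function $y=H\sqrt B/D$ equals $y_0$ at $s=0$ and satisfies
\begin{equation}
 \Res_{x=z_i}y=m_i,\qquad
 y^2=\hbar^2\sum_{n>r}\Lambda_nx^{n-2}+O(x^{r-2})\quad(x\to\infty).
 \label{eq:curve}
\end{equation}
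The zeros $x_1,\ldots,x_g$ of $H$ are distinct elements of $\F_0$. They can be labeled so that, in $\F^{(j)}$, one has $\val(x_l/x)>0$ for $l\le j$ and $\val(x/x_l)>0$ for $l>j$. The function $\varphi$ has the form \eqref{eq:phi} with $h\in\F[x]$ of degree less than $g$.
\end{lemma}

\begin{proof}
Conditions \eqref{eq:curve} are $g+1$ equations for $g+1$ unknowns, and $y_0$ solves them at $s=0$. A solution $\delta y$ of the linearized equations at $s=0$ is a rational function without finite poles and is $O(x^{-1})$, so it vanishes. Hensel's lemma gives $H$ and $b$.

In $\F^{(j)}$ the leading term of $xy$ is $c_{r_j}x^{r_j}$, or $p_j$ if $r_j=0$. The leading term of $D$ has degree $j+1-r_j$ in $x$. Hence that of $H$ has degree $j$. The assertions about the zeros follow from the Newton polygon, since $\F_0$ is Henselian.

Finally, $\varphi-y^2/\hbar^2+\frac14Q^2(D'/D)^2$ has at most simple poles at the $z_i$ and is $O(x^{r-2})$ at infinity. Since $\deg D=g+1-r$, this proves \eqref{eq:phi}.
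\end{proof}

In particular, suppose that $f$ is a rational function of $x$ and $\sqrt B$ with finite poles only at the zeros of $HDB$. Expanding $\sqrt B$ in $s$ and using partial fractions gives
\begin{equation}
 \oint_jf=\sum_{l\le j}\Res_{x=x_l}f+\sum_{i\in I,\,i\le j}\Res_{x=z_i}f.
 \label{eq:residue-theorem}
\end{equation}

\subsection{Ward identities}

Define vector fields $\D_n$, $n\ge0$, in the variables $c_1,\ldots,c_r,s$ by
\[
 \D_n\Lambda_m=(m-n)\Lambda_{m+n}\qquad(m>r).
\]
They do not involve $\hbar$. For $n\ge1$ they satisfy
\begin{equation}
 \D_nc_k=kc_{k+n}+O(s),\qquad \D_ns=0,\qquad [\D_1,\D_n]=(n-1)\D_{n+1},
 \label{eq:Dn}
\end{equation}
where $c_k=0$ for $k>r$. Put
\begin{equation}
 \nabla_\xi=\sum_{i\in I}\frac{1}{\xi-z_i}\frac\partial{\partial z_i}+\sum_{n\ge2}\xi^{n-2}\D_n,
 \qquad
 \tau=\frac\partial{\partial x}+\sum_{i\in I}\frac\partial{\partial z_i}-\D_1.
 \label{eq:nabla}
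\end{equation}
We write $f_k=f^{(k)}(x)/k!$ for the Taylor coefficients of a function $f$, and similarly $\nabla_k=\frac1{k!}\partial_\xi^k\nabla_\xi|_{\xi=x}$. By \eqref{eq:Dn}, $\tau$ commutes with every $\nabla_k$.

\begin{lemma}
\label{lem:Ward}
For $u$ in the vacuum module and $k\ge0$,
\[
 \omega(L_{-k-2}u;x)=(\varphi_k+\nabla_k)\,\omega(u;x),\qquad \tau\omega(u;x)=0.
\]
\end{lemma}

\begin{proof}
The derivative $\partial=\partial/\partial c_k$ acts on each $\V_j$ through \eqref{eq:generator}, and commutes with the Virasoro action. We claim that $[\partial,E_j]$ is a scalar multiple of $E_j$. For $j=1$ this follows from the uniqueness of $E_1$.

For $j\ge2$ and $j\notin I$, the commutator is again a homomorphism. It therefore sends the generator to a solution of the same eigenvalue equations. These solutions form a one-dimensional space, by Lemma~\ref{lem:rigid} applied order by order in $s_j$.

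For $j\ge2$ and $j\in I$, the commutator satisfies the same relations as $E_j$ with all $L(v)$ such that $v(z_j)=0$. The image of the generator is then an eigenvector of $L_{-n}-z_j^{-1}L_{1-n}$, $n>r_j$, and Lemma~\ref{lem:rigid} applies again. These $L(v)$ generate $\V_j$ from its generator, so the claim follows.

Similarly, $\bra\Omega L_{-n}-\D_n\bra\Omega$ satisfies the eigenvalue equations of $\bra\Omega$, and is a multiple of it. Thus, in any correlation function, $L_{-n}$ applied to $\bra\Omega$ acts as $\D_n$ plus a scalar that does not depend on the insertions.

Now insert $T(w)u(x)$ in $Z$, multiply by $(\xi-w)^{-1}$, and apply the residue theorem in $w$. The residue at $w=x$ is the singular part of the operator product $T(\xi)u(x)$. The residues at the $z_i$ and at infinity add up to $\nabla_\xi$ plus a scalar, acting on $Z\omega(u;x)$. Taking $u=\vac$ determines the scalar, and we obtain
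\[
 \sum_{k\ge0}(\xi-x)^k\omega(L_{-k-2}u;x)=(\varphi(\xi)+\nabla_\xi)\,\omega(u;x).
\]
The same argument with $1$ in place of $(\xi-w)^{-1}$ gives $\tau\omega=0$.
\end{proof}

The conformal block $\mathcal B$ of the references is $Z$ times a scalar factor, which is fixed by the differential equations for the vertex operators and the irregular vectors. These equations read
\begin{equation}
 \frac{\partial}{\partial z_i}\log\mathcal B=\Res_{x=z_i}\varphi,\qquad
 \D_n\log\mathcal B=[x^{n-2}]\varphi-\chi_n\quad(n\ge0).
 \label{eq:normalization}
\end{equation}
In the second equation $\varphi$ is expanded at infinity, and the $\chi_n$ are the explicit scalar terms of the deformation equations. In half-integer rank they depend on a choice of gauge \cite{IILZ,NagoyaVectors}. We use a gauge in which they contain no positive powers of $\hbar$, as in \cite[equation~(2.8)]{PP}. The function $\varphi$ does not depend on this choice, and it determines $\mathcal B$ through \eqref{eq:normalization}. It therefore suffices to compute $h$.

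\section{Quantum periods}
\label{sec:periods}

\subsection{The family of nodal curves}

We now regard the $x_j$ and the coefficients of $B=B_0+B_1x$ and $D=\sum_{k=0}^{g+1}d_kx^k$ as independent variables. Put $H=\prod_j(x-x_j)$ and $y=H\sqrt B/D$, and define
\[
 \mathcal A_0=\mathbb C[Q,\nu_j,x_j,B_0,B_1][(x_i-x_j)^{-1},b_j^{\pm1}],\qquad
 \mathcal A=\mathcal A_0[d_0,\ldots,d_{g+1}][D(x_j)^{-1}],
\]
where $b_j^2=B(x_j)$. Residues at $x_j$ are taken on the branch $\sqrt{B(x_j)}=b_j$. For each $I$, Lemma~\ref{lem:curve} gives a homomorphism $\mathcal A\to\F_0$. Note that $D(x_j)\ne0$ in $\F_0$ because $m_i\ne0$.

\begin{lemma}
\label{lem:derivation}
There is a unique derivation $\nabla_\xi:\mathcal A\to D(\xi)^{-1}\mathcal A[\xi]$ that kills $Q,\nu_j,B_1$ and satisfies
\begin{align}
 \nabla_\xi D(x)&=\frac{D(x)D'(\xi)-D'(x)D(\xi)}{(\xi-x)D(\xi)},\label{eq:nabla-D}\\
 \nabla_\xi y(x)&=\frac1{(\xi-x)^2}\left(y(\xi)\frac{B(x)+B(\xi)}{2\sqrt{B(x)}\sqrt{B(\xi)}}-y(x)-(\xi-x)y'(x)\right).\label{eq:nabla-y}
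\end{align}
Under each homomorphism $\mathcal A\to\F_0$ it agrees with \eqref{eq:nabla}. Moreover, $\tau y=0$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:nabla-y} is regular at $\xi=x$. Multiplying by $2D\sqrt B$ and using \eqref{eq:nabla-D}, we obtain
\[
 2B\nabla_\xi H+H\nabla_\xi B_0
 =\frac{(B+B(\xi))D\,H(\xi)/D(\xi)-2HB}{(\xi-x)^2}
 +\frac{2HB\,D'(\xi)/D(\xi)-2H'B-HB'}{\xi-x},
\]
where omitted arguments are $x$. The right side is a polynomial in $x$ of degree at most $g$, with coefficients in $D(\xi)^{-1}\mathcal A[\xi]$. Evaluation at $x_j$ determines $\nabla_\xi x_j$, since $B(x_j)H'(x_j)$ is invertible. The coefficient of $x^g$ then determines $\nabla_\xi B_0$.

The derivation \eqref{eq:nabla} satisfies \eqref{eq:nabla-D}, because both sides have degree less than $\deg D$ and agree at the $z_i$. Let $\Theta(x)$ be the difference of the two sides of \eqref{eq:nabla-y} for this derivation, and put $v=(\xi-x)^{-1}$. Then $\sqrt B\,\Theta$ is rational. It is regular at $x=\xi$ and at the zero of $B$. It is also regular at $z_i$, since $\nabla_\xi m_i=0$ and $\nabla_\xi z_i=v(z_i)$. The definition of $\D_n$ and \eqref{eq:curve} give
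\begin{equation}
 \D_ny^2=2y\,(x^{1-n}y)'+O(x^{r-2}).
 \label{eq:Dn-y}
\end{equation}
Hence $\nabla_\xi y+(vy)'=O(x^{-3/2})$ at infinity. The remaining term of $\Theta$ is also $O(x^{-3/2})$. Thus $\sqrt B\,\Theta$ is a polynomial that vanishes at infinity, and $\Theta=0$. In the same way, $\sqrt B\,\tau y$ is a polynomial that vanishes at infinity.
\end{proof}

\subsection{Inversion of the Miura transformation}

Let $R=\mathbb C[Q,y^{\pm1},y_1,y_2,\ldots]$, where the $y_k$ are the Taylor coefficients of $y$, and put $Y=y^2$. On the left Fock module generated by $\vac$, define
\[
 \tilde a_{-k}=a_{-k}-\frac{y_{k-1}}\hbar\quad(k\ge1),\qquad
 \tilde L_{-k}=\hbar L_{-k}-\frac{Y_{k-2}}{\hbar}\quad(k\ge2).
\]
For a partition $\lambda$ with all parts at least two, write $\tilde L_{-\lambda}=\tilde L_{-\lambda_1}\tilde L_{-\lambda_2}\cdots$. Let $\Pi=R[\hbar][\tilde a_{-1},\tilde a_{-2},\ldots]\vac$.

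\begin{lemma}
\label{lem:Miura}
There are $r_{n,\lambda}\in R$, finitely many nonzero for each $n$, such that for all $N$
\begin{equation}
 \tilde a_{-1}\vac\equiv\sum_{n<N}\hbar^n\sum_\lambda r_{n,\lambda}\tilde L_{-\lambda}\vac\pmod{\hbar^N\Pi}.
 \label{eq:Miura}
\end{equation}
The term $n=0$ is $(2y)^{-1}(\tilde L_{-2}-Qy')\vac$. The identity and its remainder are homogeneous for two gradings. In the first, $\hbar,y_k,\tilde L_{-k}$ have degree one and $\tilde a_{-k}$ has degree zero. In the second, $\tilde a_{-k},\tilde L_{-k},y_{k-1}$ have weight $k$ and $\hbar$ has weight zero.
\end{lemma}

\begin{proof}
Substitution in the free field formula shows that $\tilde L_{-k}$ preserves $\Pi$, and that
\[
 \tilde L_{-k}\equiv2\sum_{p=1}^{k-1}y_{k-1-p}\tilde a_{-p}+Q(k-1)y_{k-1}+2\sum_{p\ge1}y_{k+p-1}a_p\pmod\hbar.
\]
Thus $\tilde L_{-\lambda}\vac$ is congruent to $\prod_i(2y\,\tilde a_{1-\lambda_i})\vac$ plus terms of smaller Fock level. These vectors therefore form an $R$-basis of $\Pi/\hbar\Pi$. Successive approximation proves \eqref{eq:Miura}, and each step preserves the two gradings.
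\end{proof}

Given a polynomial $h$ of degree less than $g$, put
\[
 \tilde\varphi=\frac hD-\frac{\hbar Q^2}4\Bigl(\frac{D'}D\Bigr)^2.
\]
Define $W_\lambda=W_\lambda[h]$ by $W_\varnothing=1$ and
\begin{equation}
 W_{(k+2,\lambda)}=(\tilde\varphi_k+\hbar\nabla_k)W_\lambda
 +\sum_i(\nabla_kY_{\lambda_i-2})\,W_{\lambda\setminus\lambda_i}.
 \label{eq:W}
\end{equation}
If $h$ comes from a block, then Lemma~\ref{lem:Ward} gives
\begin{equation}
 W_\lambda[h]=\omega(\tilde L_{-\lambda}\vac;x).
 \label{eq:W-block}
\end{equation}
The last sum in \eqref{eq:W} accounts for the dependence of $\tilde L_{-\lambda}$ on the parameters. Finally, put
\[
 \mathcal J_N[h]=\sum_{n<N}\hbar^n\sum_\lambda r_{n,\lambda}W_\lambda[h].
\]
When $h$ is a power series in $\hbar$, we write $\mathcal J[h]$ for the $\hbar$-adic limit.

\begin{proposition}
\label{prop:universal}
There is a unique series $\mathsf h=\sum_{n\ge0}\hbar^n\mathsf h_n$, with $\mathsf h_n\in\mathcal A[x]$ of degree less than $g$, such that
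\begin{equation}
 \Res_{x=x_j}\mathcal J[\mathsf h]=\nu_j-\frac Q2\qquad(1\le j\le g).
 \label{eq:periods}
\end{equation}
Its image is the unique solution of \eqref{eq:periods} in $\F_0[[\hbar]][x]$ of degree less than $g$. The coefficient $\mathsf h_n$ is homogeneous of degree $n$ in $D$, and is invariant under permutations of the triples $(x_j,b_j,\nu_j)$.
\end{proposition}

\begin{proof}
At order $\hbar^0$, condition \eqref{eq:periods} says that $\mathsf h_0(x_j)=2\nu_jb_jH'(x_j)$. At order $\hbar^n$, it expresses $\mathsf h_n(x_j)/(2b_jH'(x_j))$ in terms of $\mathsf h_0,\ldots,\mathsf h_{n-1}$. Lagrange interpolation gives existence and uniqueness, over $\mathcal A$ and over $\F_0$. The conditions are invariant under $(D,\hbar)\mapsto(tD,\hbar/t)$ and under the stated permutations, which proves the last sentence.
\end{proof}

\subsection{Identification with the conformal blocks}

\begin{theorem}
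\label{thm:identification}
For every $g$ and $I$, the polynomial $h$ of the block of type $I$ contains no negative powers of $\hbar$, and is the image of $\mathsf h$ under $\mathcal A\to\F_0$.
\end{theorem}

We prepare the proof with two lemmas. In $\F^{(j)}$, put
\[
 \eta=\frac{\hbar}{xy}.
\]
The leading term of $xy$ found in Lemma~\ref{lem:curve} shows that $\val\eta>0$. The operators $x^k\partial_x^k$ do not enlarge supports, so $\val(x^ky_k/y)\ge0$. By the homogeneity in Lemma~\ref{lem:Miura},
\begin{equation}
 x\,\hbar^nr_{n,\lambda}W_\lambda=\eta^n\cdot(\text{a polynomial in the }x^ky_k/y)\cdot\widehat W_\lambda,
 \qquad
 \widehat W_\lambda=W_\lambda\prod_i\frac{x^{\lambda_i-1}}y.
 \label{eq:normalized}
\end{equation}

\begin{lemma}[Periods of a block]
\label{lem:convergence}
Let $h$ come from a block. Then $\val(xh/(Dy))\ge0$ in $\F^{(j)}$. As $N\to\infty$, the coefficient of each monomial in $\oint_j\mathcal J_N[h]$ is eventually equal to that of
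\[
 \theta_j=\nu_1+\cdots+\nu_j+\frac{(1-r_j)Q}2.
\]
\end{lemma}

\begin{proof}
Since $\V_j$ is a Fock module, formula \eqref{eq:annulus} makes sense for every $u\in\Pi$. Denote its value by $\omega_j(u)\in\F^{(j)}$. We first show that the moments
\[
 x^{|\lambda|}\omega_j(\tilde a_{-\lambda}\vac)
\]
have nonnegative valuation, and that their supports lie in one well-ordered set.

Write $J=J_{\rm cl}+\hat J$ on $\V_j$, and put $e=x(J_{\rm cl}-y/\hbar)$. From the formula for $y_0$,
\[
 e=\theta_j-\frac1\hbar\sum_{i\in I,\,i\le j}\frac{m_iz_i}{x-z_i}
 +(\text{terms of positive order in the outer variables}),
\]
so $\val e\ge0$. The field of $\tilde a_{-\lambda}\vac$ is a normally ordered product of derivatives of $J-y/\hbar=e/x+\hat J$. It is therefore enough to consider normally ordered products of the fields $x^k\partial_x^{k-1}\hat J$.

On the generator, such a product produces only nonnegative powers of $x^{-1}$, with a constant term only for the empty product. All other terms of $\bra{X_j}$ have positive order in the outer variables. This proves the bound on the valuation.

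Now fix a monomial in the outer variables. Its coefficient in $\bra{X_j}$ is a vector of some finite degree $d$, so the exponent of $x^{-1}$ is at least $-d$. For a fixed exponent of $x^{-1}$, only finitely many normally ordered monomials in the modes act nontrivially on this vector. They give finitely many elements of $K((\hbar))((s_2))\cdots((s_j))$ after we apply $E_j\cdots E_1$. Hence the union of all supports is well ordered. Division by $Z$, whose leading term is one, preserves both properties.

We use Neumann's lemma \cite{Neumann}: the monoid generated by a well-ordered set of positive elements of an ordered abelian group is well ordered, and each of its elements has only finitely many decompositions into elements of that set.

By homogeneity, $x$ times the image under $\omega_j$ of the remainder in \eqref{eq:Miura} is a finite sum of products of three factors: $\eta^n$ with $n\ge N$, a polynomial in the $x^ky_k/y$, and a moment. The supports of all these factors lie in a fixed well-ordered set of nonnegative elements, and that of $\eta$ is positive. Neumann's lemma shows that any given monomial is absent from the remainder for large $N$. By \eqref{eq:W-block}, $\mathcal J_N[h]$ therefore converges coefficientwise to $\omega_j(\tilde a_{-1}\vac)$. The coefficient of $x^{-1}$ in the limit is the eigenvalue of $a_0$ on $\V_j$ minus $p_j/\hbar$. This is $\theta_j$.

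Finally, apply $\omega_j$ to
\[
 \tilde L_{-2}\vac=\bigl(2y\tilde a_{-1}+Qy'+\hbar(\tilde a_{-1}^2+Q\tilde a_{-2})\bigr)\vac.
\]
This gives $\val(x\tilde\varphi/y)\ge0$. Since $\hbar x(D'/D)^2/y=\eta(xD'/D)^2$ has positive valuation, the first assertion follows.
\end{proof}

\begin{lemma}[Comparison]
\label{lem:comparison}
Let $h,h^+\in\F[x]$ be killed by $\tau$. Suppose that $xh/(Dy)$ and $xh^+/(Dy)$ have nonnegative valuation in $\F^{(j)}$, and that their difference has valuation at least $\delta$. Then, for $N\ge1$,
\[
 \val\Bigl(x\mathcal J_N[h]-x\mathcal J_N[h^+]-\frac{x(h-h^+)}{2Dy}\Bigr)>\delta.
\]
\end{lemma}

\begin{proof}
All the $W_\lambda$ are killed by $\tau$, because $\tau$ commutes with $\nabla_k$ and kills $y$ and $D$. In the first term of \eqref{eq:W} we may therefore replace $\nabla_\xi$ by
\[
 \nabla^\circ_\xi=\nabla_\xi-\frac\tau\xi
 =\sum_{i\in I}\frac{z_i\partial_{z_i}}{\xi(\xi-z_i)}+\sum_{n\ge1}\xi^{n-2}\D_n-\frac{\partial_x}\xi.
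\]
We claim that $\eta x^{k+2}\nabla_k^\circ$ does not lower valuations. The operators $z_i\partial_{z_i}$, $c_l\partial_{c_l}$, and $x\partial_x$ do not, so it is enough to examine their coefficients. For $z_i\partial_{z_i}$ and $x\partial_x$, these are $\eta$ times elements of nonnegative valuation.

By \eqref{eq:Dn}, the coefficient of $c_l\partial_{c_l}$ is a linear combination of the terms $\eta x^nc_{l+n}/c_l$, $n\ge1$, up to a multiple of $s$. If $l+n>r_j$, the last variable in the leading monomial of such a term is the outer variable $c_{l+n}$, with exponent one. If $l+n\le r_j$, it is $x^{-1}$, with exponent $r_j-n>0$. This proves the claim.

By \eqref{eq:nabla-y}, $\nabla_kY_l$ is a quadratic form in the Taylor coefficients of $y$, with coefficients polynomial in $B'/B$. It has weight $k+l+4$ if $B'/B$ is given weight one. Since $\val(xB'/B)>0$, we have
\[
 \val\bigl(x^{k+l+2}y^{-2}\nabla_kY_l\bigr)\ge0.
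\]
Induction in \eqref{eq:W} now shows that $\widehat W_\lambda[h]$ and $\widehat W_\lambda[h^+]$ have nonnegative valuation, and that their difference has valuation at least $\delta$. By \eqref{eq:normalized}, the terms with $n\ge1$ contribute valuation greater than $\delta$. The term $n=0$ contributes $x(h-h^+)/(2Dy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identification}]
Write $h=h^++h^-$, where $h^-$ collects all monomials with a negative exponent of $\hbar$. The operator $\tau$ does not involve $\hbar$, so it kills both parts. Also $\val h^+\ge\val h$ in each $\F^{(j)}$.

Suppose that $h^-\ne0$, and put
\[
 \rho_l=\frac{h^-(x_l)}{2b_lH'(x_l)},\qquad \delta=\min_l\val\rho_l.
\]
Since $x_l,b_l\in\F_0$, each $\rho_l$ contains only negative powers of $\hbar$. Let $j$ be the smallest index with $\val\rho_j=\delta$. In $\F^{(j)}$,
\[
 \frac{xh^-}{2Dy}=\sum_l\rho_l\,\frac{x}{x-x_l}\,\frac{b_l}{\sqrt{B(x)}}
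\]
has valuation at least $\delta$. Lemma~\ref{lem:comparison} and \eqref{eq:residue-theorem} give
\[
 \val\Bigl(\oint_j\mathcal J_N[h]-\oint_j\mathcal J_N[h^+]-(\rho_1+\cdots+\rho_j)\Bigr)>\delta.
\]
Consider the monomial of valuation $\delta$. It has a negative exponent of $\hbar$, and it occurs in $\rho_1+\cdots+\rho_j$. It does not occur in $\oint_j\mathcal J_N[h^+]$, which contains no negative powers of $\hbar$. For large $N$ it does not occur in $\oint_j\mathcal J_N[h]$ either, by Lemma~\ref{lem:convergence}. This contradiction proves that $h^-=0$.

We may now regard $h$ as an element of $\F_0[[\hbar]][x]$, and Lemma~\ref{lem:convergence} gives $\oint_j\mathcal J[h]=\theta_j$.

It remains to compute the residues at the $z_i$. If $u$ has conformal weight $w$, then $\omega(u;x)$ has a pole of order at most $w$ at $z_i$. The coefficient of $(x-z_i)^{-w}$ is the eigenvalue of the zero mode of $u$ on a primary vector of weight $\Delta_i$. In the free field realization, it is obtained by substituting $J=(M_i+Q/2)/(x-z_i)$ in $u$. By homogeneity, $\mathcal J_N[h]$ therefore has a simple pole at $z_i$, whose residue can be computed with this value of $J$ and with $y=m_i/(x-z_i)$. For these values $J-y/\hbar=Q/(2(x-z_i))$ does not involve $\hbar$. Hence \eqref{eq:Miura} gives $\Res_{x=z_i}\mathcal J[h]=Q/2$.

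There are $j+1-r_j$ indices $i\in I$ with $i\le j$. By \eqref{eq:residue-theorem},
\[
 \sum_{l\le j}\Res_{x=x_l}\mathcal J[h]=\theta_j-\frac{(j+1-r_j)Q}2=\sum_{l\le j}\Bigl(\nu_l-\frac Q2\Bigr).
\]
Thus $h$ satisfies \eqref{eq:periods}, and Proposition~\ref{prop:universal} completes the proof.
\end{proof}

\section{Hilbert schemes and the instanton formula}
\label{sec:hilbert}

\subsection{The quiver partition function}

In this subsection $I=\{0,\ldots,g\}$. For a box $\square=(i,j)$, put $a_\lambda(\square)=\lambda_i-j$ and $\ell_\lambda(\square)=\lambda'_j-i$. Define
\[
 N(\lambda,\mu;u)=\prod_{\square\in\lambda}\bigl(u-\eps_1\ell_\mu(\square)+\eps_2(a_\lambda(\square)+1)\bigr)
 \prod_{\square\in\mu}\bigl(u+\eps_1(\ell_\lambda(\square)+1)-\eps_2a_\mu(\square)\bigr).
\]
With the parameters \eqref{eq:parameters}, $P_0=M_0$, and $\lambda_0^\pm=\varnothing$, the instanton partition function is
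\begin{equation}
 Z_{\rm inst}=\sum_{\lambda_1^\pm,\ldots,\lambda_g^\pm}\ \prod_{j=1}^gq_j^{|\lambda_j^+|+|\lambda_j^-|}
 \prod_{\sigma,\sigma'=\pm}
 \frac{N(\lambda_j^\sigma,\lambda_{j-1}^{\sigma'};\,\sigma P_j-\sigma'P_{j-1}+M_j-Q/2)}
 {N(\lambda_j^\sigma,\lambda_j^{\sigma'};\,(\sigma-\sigma')P_j)}.
 \label{eq:Zinst}
\end{equation}

The factor $N(\lambda,\mu;u)$ is the restriction to a torus-fixed point of the equivariant Euler class of the Ext bundle on $\operatorname{Hilb}^{|\lambda|}(\mathbb C^2)\times\operatorname{Hilb}^{|\mu|}(\mathbb C^2)$, twisted by the weight $u$ \cite{CO}. The factor $N(\lambda,\lambda;0)$ is the Euler class of the tangent space. By localization, each coefficient of \eqref{eq:Zinst} is a finite sum of integrals of ratios of Euler classes over products of $2g$ Hilbert schemes. Expanding in $\hbar$ replaces the factors with large twist by Chern and Segre classes of the Ext bundles. The coefficients of this expansion are polynomials in the $m_i$, $p_j^{-1}$, and $\nu_j$.

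Write $z_{j0}=z_j-z_0$, and set
\begin{equation}
 q_j=\frac{z_{j0}}{z_{j+1,0}}\quad(j<g),\qquad q_g=\frac{s\,z_{g0}}{\hbar^2}.
 \label{eq:q}
\end{equation}

\begin{theorem}[AGT relation \cite{AFLT}; see also \cite{Negut}]
\label{thm:AGT}
Up to a factor independent of the $z_i$, the block of type $\{0,\ldots,g\}$ is
\[
 \mathcal Z=e^{sz_0/\hbar^2}\prod_{j=1}^gz_{j0}^{P_j^2-P_{j-1}^2-\Delta_j}
 \prod_{1\le i<j\le g}\Bigl(1-\frac{z_{i0}}{z_{j0}}\Bigr)^{-2(M_i+Q/2)(M_j-Q/2)}Z_{\rm inst}.
\]
\end{theorem}

The formula in \cite{AFLT} has $z_0=0$, one more primary field at $z_{g+1}$, and a primary vector of momentum $\hat P$ at infinity. Our version is its standard termwise limit $\hat P,z_{g+1}\to\infty$ with $-\hat P^2/z_{g+1}=s/\hbar^2$ \cite{Gaiotto}, followed by a translation. We have rescaled the momenta so that $\eps_1\eps_2=-1$.

Define
\begin{equation}
 \mathcal N(x)=\prod_{i=0}^g(x-z_i)\left(\sum_{i=0}^g\frac{\partial_{z_i}\log\mathcal Z}{x-z_i}
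 +\frac{Q^2}2\sum_{i<l}\frac1{(x-z_i)(x-z_l)}\right).
 \label{eq:N}
\end{equation}
Here $\varphi$ vanishes at infinity, so it is the sum of its polar parts at the $z_i$. Comparing with \eqref{eq:phi}, we find that
\begin{equation}
 h_n=[\hbar^{n-1}]\,\mathcal N\qquad(n\ge0)
 \label{eq:h-quiver}
\end{equation}
for this block. The logarithm of the prefactor in $\mathcal Z$ contains no positive powers of $\hbar$. Therefore, with $\mathsf k_j=q_j\partial_{q_j}\log Z_{\rm inst}$ and $\mathsf k_0=0$,
\begin{equation}
 [\hbar^{n-1}]\,\mathcal N=[\hbar^{n-1}]\sum_{j=1}^g(\mathsf k_j-\mathsf k_{j-1})\prod_{i\ne0,j}(x-z_i)\qquad(n\ge2).
 \label{eq:N-instanton}
\end{equation}

\subsection{The formula in arbitrary rank}

We now change variables in $\mathcal N$, after carrying out the differentiations. Take $H=\prod_j(x-x_j)$ and $B=b^2+sx$ as independent data, and substitute
\begin{equation}
 m_i=\frac{H(z_i)\sqrt{B(z_i)}}{\prod_{l\ne i}(z_i-z_l)}\qquad(0\le i\le g).
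 \label{eq:masses}
\end{equation}
Put $z_j=u_jx_j$ for $j\ge2$, and expand in
\[
 \mathbb G=\mathbb C(\eps_1,\nu_j,b,x_1,z_0,z_1,u_2,\ldots,u_g)((x_2^{-1}))\cdots((x_g^{-1}))((s)).
\]
The leading terms of the masses are determined by
\begin{equation}
 p_j=b\prod_{l>j}u_l^{-1}+\cdots\quad(j\ge1),\qquad
 m_0=p_1\frac{z_0-x_1}{z_0-z_1}+\cdots.
 \label{eq:leading-masses}
\end{equation}
They are algebraically independent over $\mathbb C(z_0,z_1)$. Thus \eqref{eq:masses} defines an embedding $\F_0\to\mathbb G$. By the uniqueness in Lemma~\ref{lem:curve}, it sends the polynomials $H,B$ of that lemma to the chosen ones.

The $m_i$ and $p_j^{-1}$ have valuation zero in $\mathbb G$, and each $q_j$ has positive valuation. Consequently, each coefficient of $[\hbar^{n-1}]\mathcal N$ in $\mathbb G$ involves only finitely many terms of \eqref{eq:Zinst}.

\begin{theorem}[Instanton formula]
\label{thm:main}
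Let $g\ge1$ and $n\ge0$.
\begin{enumerate}
\item[(i)] After the substitution \eqref{eq:masses}, the series $[\hbar^{n-1}]\mathcal N(x)$ is the expansion of an element of $\mathcal A_0[x,z_0,\ldots,z_g]$. This element is symmetric in $z_0,\ldots,z_g$ and has degree at most $n$ in each $z_i$. It is also symmetric in the triples $(x_j,b_j,\nu_j)$.
\item[(ii)] For every $I\subseteq\{0,\ldots,g\}$, the block of type $I$ satisfies \eqref{eq:phi} with $h=\sum_{n\ge0}\hbar^nh_n$, where
\begin{equation}
 h_n(x)=\Bigl[\prod_{i\notin I}(-z_i)^n\Bigr]\,[\hbar^{n-1}]\,\mathcal N(x).
 \label{eq:main}
\end{equation}
The right side is evaluated at the polynomials $H,B$ attached to this block by Lemma~\ref{lem:curve}. The block of integer rank is obtained by setting $s=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mathsf h_n(D)$ to display the dependence on $D$, and put $D_I=\prod_{i\in I}(x-z_i)$ and $D_*=\prod_{i=0}^g(x-z_i)$. By Theorem~\ref{thm:identification} and \eqref{eq:h-quiver}, the series $[\hbar^{n-1}]\mathcal N$ is the expansion of $\mathsf h_n(D_*)$ in $\mathbb G$.

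We show that $\mathsf h_n$ is a polynomial in $d_0,\ldots,d_{g+1}$ over $\mathcal A_0$. By the definition of $\mathcal A$, its only possible poles are along the hyperplanes $D(x_j)=0$. Suppose that it has such a pole. Since $\mathsf h_n$ is homogeneous in $D$, the function $\mathsf h_n(D_*)$ has a pole along some divisor $z_i=x_j$. It is symmetric in the $z_i$, so we may take $i=j$.

Let $k\ge1$ be the order of this pole. Then $(z_j-x_j)^k\mathsf h_n(D_*)$ has a nonzero restriction to the divisor. The divisor is $u_j=1$ if $j\ge2$, and $z_1=x_1$ if $j=1$. Expansion in $\mathbb G$ commutes with restriction to it, and is injective on functions on it.

On the other hand, $[\hbar^{n-1}]\mathcal N$ is built from polynomials in the $m_i$, $p_l^{-1}$, $s$, $z_i$, and $(z_i-z_l)^{-1}$. By \eqref{eq:masses} and \eqref{eq:leading-masses}, the only parameter-dependent denominators in its coefficients are $b$, the $u_l$, and $z_0-z_1$, apart from functions of $\eps_1$. None of them vanishes identically on the divisor. The restriction of $(z_j-x_j)^k\mathsf h_n(D_*)$ is therefore zero, a contradiction.

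By Proposition~\ref{prop:universal}, $\mathsf h_n$ is thus a homogeneous polynomial of degree $n$ in the coefficients of $D$. Since $D_*$ is symmetric and of degree one in each $z_i$, this proves (i), the last symmetry being that of Proposition~\ref{prop:universal}.

The coefficient of $\prod_{i\notin I}(-z_i)$ in $D_*$ is $D_I$. Hence the coefficient of $\prod_{i\notin I}(-z_i)^n$ in $\mathsf h_n(D_*)$ is $\mathsf h_n(D_I)$. By Theorem~\ref{thm:identification}, this is the coefficient $h_n$ of the block of type $I$.
\end{proof}

Together with \eqref{eq:N-instanton}, this proves \eqref{eq:intro-main}. The extraction in \eqref{eq:main} can be performed on each coefficient in $\mathbb G$ separately, because these coefficients are polynomials in $z_0,z_1,u_2,\ldots,u_g$. The result is polynomial in $Q$ and the $\nu_j$, so it applies at every central charge.

The theorem has two further consequences. At each order in $\hbar$, the nested series for the stress tensor of an irregular block sums to an algebraic function, symmetric in the nodes. Moreover, this function is the limit of the corresponding quiver quantity as $z_i\to\infty$ for $i\notin I$, with $\hbar\prod_{i\notin I}(-z_i)$ held fixed. This establishes the collision limit order by order in $\hbar$, in half-integer as well as integer rank.

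For the series $(A_1,A_N)$ we can integrate \eqref{eq:normalization} in closed form.

\begin{corollary}
\label{cor:free-energy}
Let $I=\varnothing$. Let $\beta$ be the zero of $B$ if $s\ne0$, and any point if $s=0$. For $n\ge1$,
\[
 [\hbar^n]\log\mathcal B=\frac1n\sum_{j=1}^g\frac{h_{n+1}(x_j)}{y'(x_j)}\int_{x_j}^\beta y\,dx,
\]
where $h_{n+1}$ is given by \eqref{eq:intro-main}.
\end{corollary}

\begin{proof}
Put $S(x)=\int_\beta^xy\,dx$. Then $S/y$ is rational, its finite poles are among the $x_j$, and it has an expansion $\sum_{k\ge0}\xi_kx^{1-k}$ at infinity. By \eqref{eq:Dn-y},
\[
 \sum_k\xi_k\D_ky^2=2y^2+O(x^{r-2}).
\]
Thus $\sum_k\xi_k\D_k=2\sum_m\Lambda_m\partial_{\Lambda_m}$. This operator acts on $\mathcal B$ as $-\hbar\partial_\hbar$, since $\hbar$ enters only through the $\Lambda_m$ with $m>r$. By \eqref{eq:normalization},
\[
 n\,[\hbar^n]\log\mathcal B=-[x^{-1}]\frac{S\,h_{n+1}}y.
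\]
The residue theorem gives the stated formula.
\end{proof}

\section{The rank $5/2$ block}
\label{sec:H0}

Let $g=1$, $I=\varnothing$, and $\nu=\nu_1$. The conditions \eqref{eq:periods} are covariant under affine changes of $x$ and under simultaneous rescaling of $y$ and $\hbar$. Hence
\[
 \log\mathcal B=(\text{terms of order }\hbar^{-2},\hbar^{-1},\hbar^0)+\sum_{n\ge1}F_nt^{-n},
 \qquad t=\frac{b_1^5}{\hbar s^2},
\]
with $F_n\in\mathbb C[\nu,Q]$. These coefficients can be computed at $H=x$, $B=1-x$, $b_1=1$. Since $\int_0^1x\sqrt{1-x}\,dx=4/15$, Corollary~\ref{cor:free-energy} gives
\begin{equation}
 F_n=\frac4{15n}\,\mathsf h_{n+1}(1),
 \label{eq:Fn-h}
\end{equation}
where the argument of $\mathsf h_{n+1}$ is $D=1$.

The partition function with one flavor is
\begin{equation}
 Z^{(1)}(P,M;q)=\sum_{\lambda^+,\lambda^-}q^{|\lambda^+|+|\lambda^-|}\,
 \frac{\prod_{\sigma=\pm}\prod_{(i,j)\in\lambda^\sigma}(\sigma P+M-\frac Q2+\eps_1i+\eps_2j)}
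 {\prod_{\sigma,\sigma'=\pm}N(\lambda^\sigma,\lambda^{\sigma'};(\sigma-\sigma')P)}.
 \label{eq:Nf1}
\end{equation}
Define the $k$-instanton contributions $F_{n,k}$ by expanding at large $M$:
\[
 \log Z^{(1)}(M+\nu,M;q)=\sum_{k\ge1}\Bigl(\frac q{M^3}\Bigr)^k\sum_nF_{n,k}M^{-n}.
\]

\begin{theorem}
\label{thm:H0}
For $n\ge1$, formula \eqref{eq:intro-H0} holds. Equivalently,
\begin{equation}
 F_n=\frac4{15n}\sum_{k=1}^{2n+2}k\,2^kF_{n,k}
 \sum_{l=0}^{2n+2-k}\binom{2k+n/2}{2n+2-k-l}\binom{-3k-n}{l}\Bigl(\frac32\Bigr)^l.
 \label{eq:H0-explicit}
\end{equation}
\end{theorem}

\begin{proof}
For $g=1$, Theorem~\ref{thm:main} and \eqref{eq:N-instanton} give
\[
 \mathsf h_{n+1}\bigl((x-z_0)(x-z_1)\bigr)=[\hbar^n]\,\mathsf k_1
\]
as power series in $s$. Put $x_1=0$, $b=1$, and $f(x)=x\sqrt{1+sx}$. By \eqref{eq:masses}, as $z_0,z_1\to-\zeta$,
\[
 m_0+m_1\to f'(-\zeta),\qquad (z_1-z_0)(m_1-m_0)\to2f(-\zeta).
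\]
Since $N(\lambda,\varnothing;u)=\prod_{(i,j)\in\lambda}(u+\eps_1i+\eps_2j)$, each term of \eqref{eq:Zinst} is regular at $z_0=z_1$. It becomes the corresponding term of \eqref{eq:Nf1}, with
\[
 M=\frac{f'(-\zeta)}\hbar,\qquad q=\frac{2sf(-\zeta)}{\hbar^3},\qquad P=M+\nu.
\]
These quantities depend on $s$ and $\zeta$ only through $s\zeta$. We may thus set $s=-1$ and expand in $\zeta$, which gives the substitution in \eqref{eq:intro-H0}. We obtain
\begin{equation}
 \mathsf h_{n+1}\bigl((x+\zeta)^2\bigr)
 =\sum_{k\ge1}kF_{n,k}\,(2\zeta)^k(1+\zeta)^{2k+n/2}\Bigl(1+\frac{3\zeta}2\Bigr)^{-3k-n}.
 \label{eq:terminating}
\end{equation}
The function $\mathsf h_{n+1}$ is a homogeneous polynomial of degree $n+1$ in $D$. Hence the left side is a polynomial in $\zeta$ of degree at most $2n+2$, and its coefficient of $\zeta^{2n+2}$ is $\mathsf h_{n+1}(1)$. Now use \eqref{eq:Fn-h}.
\end{proof}

As an illustration, consider the order $\hbar^0$. Here \eqref{eq:terminating} holds with $n=0$ after adding the constant $\nu^2+3Q^2/4$, which comes from the elementary terms of \eqref{eq:N}, to the right side. One and two instantons give
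\[
 F_{0,1}=\frac{12\nu^2+Q^2}8,\qquad F_{0,2}=\frac{300\nu^2+27Q^2+2}{256}.
\]
Therefore
\[
 \mathsf h_1(1)=-5F_{0,1}+8F_{0,2}=\frac{60\nu^2+7Q^2+2}{32}.
\]
The same value follows directly from \eqref{eq:periods}. By \eqref{eq:normalization}, it corresponds to the factor $b_1^{-(60\nu^2+7Q^2+2)/24}$ in $\mathcal B$. This agrees with the first term of \cite[equation~(A.4)]{PP}, where $a^2$ and $Q^2$ stand for our $-\nu^2$ and $-Q^2$.

\begin{corollary}[Large instanton number]
\label{cor:asymptotics}
For $n\ge1$ and all $\nu,Q\in\mathbb C$,
\[
 F_n=\Gamma\Bigl(\frac{5n}4\Bigr)\bigl(2\cdot3^{1/4}\bigr)^n
 \lim_{k\to\infty}k^{1-5n/4}\Bigl(\frac{16}{27}\Bigr)^kF_{n,k}.
\]
\end{corollary}

\begin{proof}
Put $w=\zeta/(1+\zeta)$ and $X=q/M^3$. Then $w=\frac X2(1+\frac w2)^3$, and \eqref{eq:terminating} becomes
\[
 \sum_{k\ge1}kF_{n,k}X^k=\Bigl(1+\frac w2\Bigr)^n(1-w)^{-n/2}\,
 \mathsf h_{n+1}\Bigl(\bigl(x+\tfrac w{1-w}\bigr)^2\Bigr).
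\]
This identity also shows that the $F_{n,k}$ are polynomials in $\nu$ and $Q$. The algebraic function $w(X)$ is analytic in $\mathbb C\setminus[16/27,\infty)$ and does not take the value one there. At the branch point,
\[
 1-w\sim\sqrt3\,\Bigl(1-\frac{27X}{16}\Bigr)^{1/2}.
\]
The generating function is thus analytic in the slit plane. Near $X=16/27$ it equals
\[
 \Bigl(\mathsf h_{n+1}(1)\,(3/2)^n\,3^{-5n/4-1}+o(1)\Bigr)\Bigl(1-\frac{27X}{16}\Bigr)^{-5n/4-1}.
\]
The transfer theorem \cite[Chapter~VI]{FS} and \eqref{eq:Fn-h} give the limit.
\end{proof}

\end{document}
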